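# Instability by way of opposite flags

Claude

*Autonomous unpublished manuscript*

Let a reductive group $G$ act linearly on a finite-dimensional vector space $V$, over an algebraically closed field $k$ of any characteristic. A vector $v$ is *unstable* when $f(v)=f(0)$ for every $G$-invariant polynomial $f$. This certainly happens if some one-parameter subgroup $\lambda$ drives $v$ to zero, and the Hilbert–Mumford criterion asserts the converse. Kempf [9, 10] and Rousseau [14] showed that the subgroups which do so fastest form one conjugacy class in a parabolic subgroup canonically attached to $v$. This note gives a short proof of that theorem, in the form [9, Theorem 6], without presupposing the criterion.

Kempf's proof quotes the criterion. The standard proof of the criterion [12, Chapter 2; 15] chooses an arc in $G$ along which $v$ tends to zero, and factors it by the Iwahori–Matsumoto decomposition of $G(k((t)))$ [8]. Alper, Halpern-Leistner and Heinloth [2] prove that decomposition more briefly by extending and deforming equivariant torsors. A proof from the Iwasawa decomposition and highest weight modules is recalled in [5, §3.3]. Over the complex numbers, Richardson's argument [3] uses the Cartan decomposition and a compact real form instead.

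I will use no arcs, valuations or decompositions of this kind. Lemma 2 finds a torus for which $v$ is unstable by taking two limits in the flag variety. The Cauchy–Schwarz inequality then gives the existence and the uniqueness of the best subgroup together. The criterion comes out as a by-product.

The new step is the proof of Lemma 2, which I have not found in the literature. Its closest relative is Richardson's argument, with completeness of the flag variety here doing the work of compactness. Finite supplies of transverse flags are a familiar device in the study of proximal maps [1], as is locating an apartment by two opposite chambers in the theory of buildings. The rest streamlines known ideas. The nearest point of the weight polytope is used as by Hesselink [7] and Kirwan [11, §12]. The appeal to the Bruhat decomposition is a form of Kempf's common torus argument, and the descent in §4 is his.

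Apart from the basic structure of reductive groups [4, 16], one result is quoted:

> (S) Two disjoint closed $G$-stable subsets of $V$ are separated by an invariant polynomial, equal to $0$ on one and to $1$ on the other.

This is geometric reductivity [6; 13, Lemma 3.3]. It serves only to say that an unstable vector has $0$ in the closure of its orbit, which is often taken as the definition. It cannot be avoided, since the theorem applied to a fixed vector implies geometric reductivity. We take $G$ connected, since passing to the identity component changes neither the one-parameter subgroups nor the unstable vectors.

**§1.** Let $M$ be a Euclidean space, and let $L$ be a lattice in $M$ on which the inner product is integral. Call the points of $L\otimes\mathbb Q$ rational. Given a finite non-empty set $R$ of rational points, let $\beta$ be the point of its convex hull nearest to the origin.

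**Lemma 1.**

(a) For every $\nu\in M$ we have $\min_{\chi\in R}(\chi,\nu)\le(\beta,\nu)$, with equality if $\nu$ is a positive multiple of $\beta$.

(b) For some $N\ge1$, the point $N\beta$ is a sum of $N$ elements of $R$, repetitions allowed. In particular, $\beta$ is rational.

**Proof.** The inequality holds because $\beta$ is an average of elements of $R$. For $\chi\in R$, the function $\|\beta+s(\chi-\beta)\|^2$ on $[0,1]$ is least at $s=0$. Hence $(\chi,\beta)\ge(\beta,\beta)$, which gives the case of equality.

Write $\beta=\sum c_i\chi_i$ as a convex combination with as few terms as possible. Then the $c_i$ are positive and the $\chi_i$ are affinely independent. The numbers $(\chi_i,\beta)$ are at least $(\beta,\beta)$ and average to it, so they are all equal. Thus $\beta$ is the orthogonal projection of $0$ on the affine span of the $\chi_i$. The $c_i$ are therefore the unique solution of the rational linear system
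$$\sum_i c_i=1,\qquad \sum_i c_i\,(\chi_i,\chi_j-\chi_1)=0\quad\text{for all }j.$$
So they are rational, and (b) follows on clearing denominators. Q.E.D.

**§2.** Fix a maximal torus $T$ of $G$, and put $L=\operatorname{Hom}(\mathbb G_m,T)$ and $M=L\otimes\mathbb R$. Fix also a *length*. This is a conjugation-invariant function $\|\lambda\|$ on the one-parameter subgroups of $G$, given on $L$ by a positive definite integral inner product. We regard a character $\chi$ of $T$ as a rational point of $M$ by the rule $\chi(\nu(t))=t^{(\chi,\nu)}$ for $\nu\in L$.

Let $x\in V$ be non-zero. Its *state* is the set of weights of $T$ in which it has a non-zero component. Write $\beta(x)$ for the point nearest to the origin in the convex hull of the state. There are finitely many states, so $\beta(x)$ takes finitely many values.

For a one-parameter subgroup $\lambda$ of $G$, let $m(x,\lambda)$ be the least exponent in the Laurent polynomial $\lambda(t)x$. It is positive exactly when $\lambda$ drives $x$ to zero, and $m(gx,g\lambda g^{-1})=m(x,\lambda)$ for $g\in G$. For $\nu\in L$, it is the minimum of $(\chi,\nu)$ over the state, so Lemma 1 gives
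$$m(x,\nu)\le(\beta(x),\nu),\quad\text{with equality if $\nu$ is a positive multiple of $\beta(x)$.}\tag{$*$}$$

Now let $X$ be the variety of Borel subgroups of $G$. It is irreducible and complete. Two of its points are *opposite* if they intersect in a maximal torus. By the theorem on the big cell [4, §14], the opposite pairs form an open subset $\Omega$ of $X\times X$. If $o$ is a pair with intersection $T$, then $g\mapsto g\cdot o$ induces an isomorphism $G/T\cong\Omega$. In particular, the points opposite to a given point form a dense open subset of $X$.

Completeness will be used in the following form. If $S$ is a subset of $Y\times X^r$, for a variety $Y$, then every point in the closure of its projection to $Y$ lifts to the closure of $S$.

**Lemma 2.** If $v\ne0$ and $0$ lies in the closure of $Gv$, then $\beta(hv)\neq0$ for some $h\in G$.

**Proof.** Since $X$ is quasi-compact, there are points $a_1,\dots,a_r$ such that every point of $X$ is opposite to one of them. We make four choices in turn.

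1. By completeness, choose $y_1,\dots,y_r\in X$ so that $(0,y_1,\dots,y_r)$ is in the closure of $\{(gv,ga_1,\dots,ga_r): g\in G\}$.
2. By irreducibility, choose $b\in X$ opposite to all the $y_i$.
3. By completeness, choose $z\in X$ so that $c=(0,y_1,\dots,y_r,z)$ is in the closure of $S=\{(gv,ga_1,\dots,ga_r,g^{-1}b): g\in G\}$.
4. Choose $i$ with $a_i$ opposite to $z$.

Both $(y_i,b)$ and $(a_i,z)$ now lie in $\Omega$. Write $(a_i,z)=h^{-1}\cdot o$.

Let $f$ be any $T$-invariant polynomial on $V$. The formula $F(w;\,g\cdot o)=f(g^{-1}w)$ defines a $G$-invariant regular function on $V\times\Omega$. By invariance,
$$F(v;\,a_i,\,g^{-1}b)=F(gv;\,ga_i,\,b)$$
whenever either side is defined. In other words, the functions $F(v;a_i,z')$ and $F(w;y_i',b)$ of the point $(w,y_1',\dots,y_r',z')$ agree on $S$ wherever both are defined. Both are regular near $c$, so they agree at $c$. Hence
$$f(hv)=F(v;\,a_i,z)=F(0;\,y_i,b)=f(0).$$

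Suppose that $\beta(hv)=0$. By Lemma 1(b), there are weights $\chi_1,\dots,\chi_N$ in the state of $hv$ with sum zero. In a basis of weight vectors, choose for each $j$ a coordinate, belonging to a basis vector of weight $\chi_j$, which is non-zero at $hv$. The product of these coordinates is a $T$-invariant polynomial which vanishes at $0$ but not at $hv$. This is a contradiction. Q.E.D.

**§3.** For a one-parameter subgroup $\lambda$, let $P(\lambda)$ be the group of those $p\in G$ for which $\lambda(t)p\lambda(t)^{-1}$ has a limit in $G$ as $t\to0$. It is parabolic [16, 8.4.5] and contains every torus through $\lambda$. Clearly $P(g\lambda g^{-1})=gP(\lambda)g^{-1}$.

**Lemma 3.** Let $x\in V$ be non-zero.

(a) $m(px,\lambda)=m(x,\lambda)$ for all $p\in P(\lambda)$.

(b) Let $P$ be a parabolic subgroup containing $T$. Every one-parameter subgroup $\mu$ of $G$ has the form $(pq)\nu(pq)^{-1}$ with $p\in P$, $\nu\in L$ and $q\in P(\nu)$. For any such expression, $m(x,\mu)=m(p^{-1}x,\nu)$.

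**Proof.** In the product $\lambda(t)px=\bigl(\lambda(t)p\lambda(t)^{-1}\bigr)\lambda(t)x$, the first factor has no pole at $t=0$. So $m(px,\lambda)\ge m(x,\lambda)$, and the same argument for $p^{-1}$ gives (a).

By the conjugacy of maximal tori, $\mu=g\nu_0g^{-1}$ with $\nu_0\in L$. Each of $P$ and $P(\nu_0)$ contains a Borel subgroup containing $T$, so the Bruhat decomposition gives $G=P\,N_G(T)\,P(\nu_0)$. Write $g=pnq_0$ accordingly, and take $\nu=n\nu_0n^{-1}$ and $q=nq_0n^{-1}$. Finally, (a) gives $m(x,\mu)=m(q^{-1}p^{-1}x,\nu)=m(p^{-1}x,\nu)$. Q.E.D.

For $v\neq0$, put
$$B(v)=\sup_{\mu}\frac{m(v,\mu)}{\|\mu\|},$$
where $\mu$ runs over the non-trivial one-parameter subgroups of $G$. Let $\Lambda_v$ be the set of indivisible $\mu$ which attain this supremum.

**Theorem 4** (Kempf, Rousseau). Let $v$ be non-zero and unstable. Then

(a) $B(v)>0$ and $\Lambda_v$ is not empty;

(b) all $\mu\in\Lambda_v$ have the same parabolic subgroup $P(\mu)$, denoted $P_v$;

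(c) $\Lambda_v$ is exactly one conjugacy class under $P_v$, and it has exactly one member in each maximal torus of $P_v$.

**Proof.** Translating $v$ preserves $B(v)$ and conjugates $\Lambda_v$. So we may assume that $\beta=\beta(v)$ has the greatest length among the finitely many points $\beta(gv)$. By (S) and Lemma 2, $\beta\ne0$. By Lemma 1(b), the ray through $\beta$ contains a unique indivisible element $\lambda$ of $L$. Put $P=P(\lambda)$.

For $p\in P$, it follows from $(*)$, Lemma 3(a) and the choice of $\beta$ that
$$(\beta(pv),\lambda)\ \ge\ m(pv,\lambda)\ =\ m(v,\lambda)\ =\ \|\beta\|\,\|\lambda\|\ \ge\ \|\beta(pv)\|\,\|\lambda\|.$$
By the Cauchy–Schwarz inequality, equality holds throughout. Thus $\beta(pv)$ has the length and the direction of $\beta$, that is, $\beta(pv)=\beta$.

Now write an arbitrary $\mu$ as in Lemma 3(b). Since $\beta(p^{-1}v)=\beta$, we get
$$m(v,\mu)\ =\ m(p^{-1}v,\nu)\ \le\ (\beta,\nu)\ \le\ \|\beta\|\,\|\nu\|\ =\ \|\beta\|\,\|\mu\|.\tag{$**$}$$
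Equality holds for $\mu=\lambda$. Hence $B(v)=\|\beta\|>0$ and $\lambda\in\Lambda_v$, which proves (a).

If $\mu\in\Lambda_v$, then equality in $(**)$ puts $\nu$ on the ray through $\beta$. As $\nu$ is conjugate to $\mu$, it is indivisible, so $\nu=\lambda$. Then $pq\in P$, so $\mu$ is conjugate to $\lambda$ under $P$, and $P(\mu)=P$. Conversely, every $P$-conjugate of $\lambda$ belongs to $\Lambda_v$ by Lemma 3(a). This proves (b) and the first part of (c).

If $\mu\in\Lambda_v$ lies in $T$, we may take $p=q=1$ above and find $\mu=\lambda$. The maximal tori of $P$ are conjugate to $T$ under $P$, so the second part of (c) follows. Q.E.D.

**§4.** The rationality theorem [9, Theorem 7] follows in the usual way. Let $k$ be the algebraic closure of a perfect field $k_0$. Suppose that $G$, its representation on $V$, and the non-zero unstable vector $v$ are defined over $k_0$.

**Theorem 5** (Kempf). If the length is invariant under $\operatorname{Gal}(k/k_0)$, then

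(a) the Galois group preserves $\Lambda_v$;

(b) $P_v$ is defined over $k_0$;

(c) some member of $\Lambda_v$ is defined over $k_0$.

**Proof.** The Galois group preserves $m(v,\mu)$, $\|\mu\|$ and indivisibility, which gives (a). It therefore preserves $P_v$, and (b) follows because $k_0$ is perfect. A connected linear algebraic group over $k_0$ has a maximal torus defined over $k_0$ [4, Theorem 18.2]. Choose such a torus in $P_v$. By (a) and Theorem 4(c), the one member of $\Lambda_v$ which it contains is fixed by the Galois group, and so is defined over $k_0$. Q.E.D.
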